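\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GN}{G_{\mathrm N}}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title{A top-down holographic c-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a holographic c-theorem directly in the higher-dimensional spacetime, assuming neither a dimensional reduction nor any symmetry of the internal space. Jokela et al.\ recently proposed a covariant top-down c-function, leaving open its monotonicity and the choice of radial foliation. We foliate the bulk by the light-travel time from the boundary. Their function is then monotonic in every smooth Poincar\'e-invariant flow obeying the higher-dimensional null energy condition, which holds identically in Type II and eleven-dimensional supergravity. It runs from the ultraviolet central charge to the sum of the central charges of the infrared throats, and it is constant only in AdS. At a fixed point, any other slicing of positive mean curvature overestimates the central charge. With one additional local factor, monotonicity extends to static flows without boost invariance. For the Klebanov--Murugan solution, and for all D3-brane flows on asymptotically conical Ricci-flat manifolds, the decrease is strict at every scale. By contrast, the redshift foliation previously used for that solution violates monotonicity in every multi-center vacuum of $\mathcal N=4$ super Yang--Mills theory.
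\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Renormalization group (RG) flows of relativistic field theories are known to be irreversible in two, three and four dimensions~\cite{Zam,CH,KS}. For theories with a gravity dual, irreversibility should be a property of the bulk equations of motion. This is well understood for domain walls of a $(d+1)$-dimensional gravity theory, where the null energy condition (NEC) gives a monotonic c-function in any dimension~\cite{GPPZ,FGPW,MS}. The argument has a covariant form in terms of null congruences~\cite{Sahakian}, and versions without boost invariance~\cite{Sahakian,CCLS}.

String backgrounds are ten- or eleven-dimensional, however, and a flow need not be the uplift of a domain wall. The internal space can change topology, and it can split into several throats. The top-down formulas of~\cite{Macpherson,Bea} require a special dependence on the internal coordinates and do not cover such cases. Jokela, Kastikainen, Nunez, Pen\'in and Ruotsalainen~\cite{JKNPR} removed this restriction by writing a c-function in terms of the extrinsic curvature of codimension-two slices of the full geometry; see~\cite{NR} for a later application. They checked monotonicity in a number of examples, but did not prove it in general or give a general rule for choosing the slices. For their one example without a dimensional reduction, the Klebanov--Murugan solution~\cite{KM}, they used slices of constant redshift and established monotonicity at leading order in the ultraviolet (UV).

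In this work we settle both questions for smooth backgrounds. The radial coordinate is the least time $z$ that light needs to reach a bulk point from the boundary. On its level sets, the integrand of the c-function decreases separately along each light ray. The resulting theorem, stated in Section~\ref{sec:def}, allows for caustics and topology change, identifies the infrared (IR) limit, and characterizes the cases of equality. In particular, a Poincar\'e-invariant flow with IR throats labeled by $I$ obeys
\begin{equation}
\cC_\UV\ \geq\ \cC(z_1)\ \geq\ \cC(z_2)\ \geq\ \sum_I\cC_I\,,\qquad 0<z_1<z_2\,.
\end{equation}

We then study D3-branes on asymptotically conical Ricci-flat manifolds. We prove strict monotonicity along the entire Klebanov--Murugan flow and compute the leading UV correction. We also show that the change of foliation is necessary. On slices of constant redshift, the c-function of any multi-center vacuum of $\mathcal N=4$ super Yang--Mills (SYM) theory initially grows towards the IR.

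Several ingredients are borrowed. The use of the Raychaudhuri equation, and of the time along a null congruence as an inverse energy scale, goes back to Sahakian~\cite{Sahakian}. The global argument adapts methods of comparison geometry~\cite{Milman,AFM,Wang}, whose relevance to warped compactifications was shown in~\cite{DLT,DDMT}. We describe these connections in Section~\ref{sec:previous}.

Section~\ref{sec:theorem} states and derives the theorem. Section~\ref{sec:tests} contains simple tests and relates the c-function to the mass gap. Section~\ref{sec:D3} treats the D3-brane flows, and Section~\ref{sec:discussion} discusses limitations and open questions. Two calculations are given in the appendices.

\section{A c-theorem for the covariant c-function}\label{sec:theorem}

\subsection{Definitions and statement}\label{sec:def}

We work in $D=d+1+p$ dimensions, with $d\geq2$ and $p\geq1$, and abbreviate $m\equiv d-1$. The $D$-dimensional Newton's constant is $\GN$.

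\paragraph{The bulk metric.}
A static Einstein-frame metric that is invariant under translations of $x^1,\dots,x^m$ can be written as
\begin{equation}\label{metric}
ds_D^2=-\cN^2dt^2+g_{ab}\,(dx^a+V^a)(dx^b+V^b)+\cN^2\gamma\,.
\end{equation}
The functions $\cN>0$ and $g_{ab}$, the one-forms $V^a$ and the Riemannian metric $\gamma$ live on a connected $(p+1)$-dimensional manifold $Y$. This manifold comprises the radial and internal directions, with no preferred split between them. We call $\gamma$ the optical metric, and define
\begin{equation}
b\equiv(\det g_{ab})^{1/(2m)}\,,\qquad v\equiv\cN/b\,.
\end{equation}
Thus $v$ is the local speed of light, geometrically averaged over the field theory directions. A Poincar\'e-invariant flow has $g_{ab}=\cN^2\delta_{ab}$ and $V^a=0$, so $v=1$.

A fixed point is a warped product of AdS$_{d+1}$ with a compact connected manifold $\cX$,
\begin{equation}\label{fixed}
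ds_D^2=\frac{\Delta(y)^2}{\zeta^2}\,(-dt^2+d\vec x^{\,2}+d\zeta^2)+h_0\,,\qquad
\cC_*\equiv\frac{1}{2^m\GN}\int_{\cX}d^py\,\sqrt{h_0}\,\Delta^m\,.
\end{equation}
Here $\cC_*$ is its central charge in the normalization of~\cite{JKNPR}. The optical metric of \eqref{fixed} is the cone $d\zeta^2+\zeta^2\gamma_0$ with $\gamma_0\equiv h_0/\Delta^2$. The conformal boundary sits at the tip of this cone.

Let $\tau\equiv\log\zeta$. We make the following assumptions.
\begin{enumerate}
\item[(A)] \emph{Energy condition.} $R_{\mu\nu}k^\mu k^\nu\geq0$ for all $D$-dimensional null vectors $k^\mu$.
\item[(B)] \emph{UV fixed point.} $Y$ has an end $(0,\zeta_0)\times\cX$ on which, uniformly as $\zeta\to0$,
\begin{equation}\label{UVasym}
\zeta^{-2}\gamma=d\tau^2+\gamma_0+O(\zeta^\alpha)\,,\qquad \zeta\cN\to\Delta\,,\qquad v\to1\,.
\end{equation}
Here $\alpha>0$ is arbitrary, and the error estimate also holds for derivatives in $(\tau,y)$. The corresponding central charge is $\cC_\UV$.
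\item[(C)] \emph{Regularity.} All data on $Y$ are smooth, and $(Y,\gamma)$ is a complete metric space once the tip $\zeta=0$ is added.
\end{enumerate}
To identify the IR limit we will also assume:
\begin{enumerate}
\item[(D)] \emph{IR throats.} Outside the UV end and a compact set, $Y$ consists of finitely many, possibly zero, ends $(\zeta_I,\infty)\times\cX_I$, with $\cX_I$ compact. On each of them, uniformly as $\zeta\to\infty$,
\begin{equation}\label{IRasym}
\zeta^{-2}\gamma\to d\tau^2+h_I/\Delta_I^2\,,\qquad\zeta\cN\to\Delta_I\,,\qquad v\to v_I\,,
\end{equation}
where $v_I>0$ is a constant. The central charge built from $(h_I,\Delta_I)$ is $\cC_I$.
\end{enumerate}
No rate of convergence is needed in (D), and the $\cX_I$ need not be diffeomorphic to $\cX$.

Assumption (A) holds for every source-free solution of Type II or eleven-dimensional supergravity. There, $R_{\mu\nu}k^\mu k^\nu$ is a positive combination of $(k\cdot\partial\Phi)^2$ and the squares $|\iota_kF|^2$ of the contracted field strengths. These squares are non-negative because $\iota_kF$ is orthogonal to the null vector $k$.

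\paragraph{The holographic radial direction.}
We define the \emph{optical depth} $z$ of a point of $Y$ as its distance from the tip in the metric $\gamma$, and take the energy scale to be $1/z$. By \eqref{metric}, $z$ is the least time in which a signal from the boundary can reach that point. It is therefore fixed by the causal structure and the boundary time, without reference to coordinates on $Y$.

Appendix~\ref{app:normal} shows that a neighborhood of the tip is foliated by geodesics leaving it. We call them rays and label them by their initial directions $\omega\in\cX$. In these coordinates
\begin{equation}\label{optical}
\cN^2\gamma=\cN^2dz^2+h_{ij}(z,\omega)\,d\omega^id\omega^j\,,\qquad h\to h_0\,,\quad z\cN\to\Delta\quad\text{as } z\to0\,.
\end{equation}
Deeper in the bulk, rays can focus or cross. Let $z_c(\omega)\in(0,\infty]$ be the depth up to which the ray $\omega$ is a shortest path.

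For small $z_0$, the region $z\geq z_0$ is a complete manifold with smooth compact boundary. We use three standard facts about such manifolds (see e.g.~\cite{Sakurai}): the function $z_c$ is continuous; the endpoints $z=z_c(\omega)$ form a closed set of zero volume, the cut locus; and $(z,\omega)$ with $z<z_c(\omega)$ are smooth coordinates on its entire complement, where \eqref{optical} holds. We write
\begin{equation}
\cX_z\equiv\{\omega\in\cX:\ z_c(\omega)>z\}\,,
\end{equation}
and denote by $\Sigma_z$ the corresponding smooth part of the level set of $z$. The sets $\cX_z$ are open and shrink as $z$ grows.

\paragraph{The c-function.}
A hypersurface $S\subset Y$ defines a codimension-two surface at $t=0$, extended along the $x^a$. Let $K$ be the trace of its extrinsic curvature inside the $t=0$ slice, with the normal pointing towards the UV. Let $h$ be the metric induced on $S$ by $\cN^2\gamma$. We set
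\begin{equation}\label{cdef}
\cC[S]\equiv\frac1{\GN}\int_Sd^py\,\sqrt h\,\Big(\frac{m\,v}{2K}\Big)^m\,,\qquad\cC(z)\equiv\cC[\Sigma_z]\,.
\end{equation}
For Poincar\'e-invariant flows, $\cC[S]$ is exactly the functional of~\cite{JKNPR}. In general it contains the additional factor $v^m$.

By a \emph{cut} we mean a smooth compact hypersurface $S$ bounding a closed region $Y_S\subset Y$ whose complement is a bounded neighborhood of the tip. Smooth slices of any radial foliation are cuts.

\paragraph{The c-theorem.}
\emph{Assume} (A)--(C).
\begin{enumerate}
\item[(i)] \emph{$K>0$ on every $\Sigma_z$. The function $\cC(z)$ is finite and non-increasing for all $z>0$, and tends to $\cC_\UV$ as $z\to0$.}
\end{enumerate}
\emph{Assume also} (D).
\begin{enumerate}
\item[(ii)] \emph{As $z\to\infty$, $\cC(z)$ tends to $\cC_\IR\equiv\sum_Iv_I^m\,\cC_I$. Hence $\cC_\UV\geq\cC_\IR$.}
\item[(iii)] \emph{Every cut with $K>0$ satisfies $\cC[S]\geq\cC_\IR$.}
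\item[(iv)] \emph{A Poincar\'e-invariant flow has $\cC_\UV=\cC_\IR$ if and only if it is the fixed point \eqref{fixed}. In that geometry, a cut with $K>0$ has $\cC[S]=\cC_*$ if and only if it is a level set of $z$.}
\end{enumerate}

\subsection{Derivation}\label{sec:derivation}

\paragraph{Focusing along a ray.}
On each ray, for $z<z_c$, define
\begin{equation}\label{udef}
J\equiv b^m\sqrt h\,,\qquad u\equiv J^{-1/m}\,,\qquad\sigma\equiv\int_0^zv^2\,dz'\,.
\end{equation}
A dot denotes $\partial_\sigma$ at fixed $\omega$. Since $J$ is the area density of the codimension-two surface,
\begin{equation}\label{Ku}
K=-\frac1{\cN}\,\partial_z\log J=\frac{m\,v}{b}\,\frac{\dot u}{u}\,.
\end{equation}
Substituting into \eqref{cdef} gives
\begin{equation}\label{Cu}
\cC(z)=\frac1{2^m\GN}\int_{\cX_z}d^p\omega\ \dot u^{-m}\,.
\end{equation}
We now show that $u$ is a convex function of $\sigma$.

The covector $k_\mu=\partial_\mu(z-t)$ is null because $|dz|_\gamma=1$. Being a gradient, it generates an affinely parametrized null congruence without twist. On functions on $Y$ it acts as $k=\cN^{-2}\partial_z=b^{-2}\partial_\sigma$. Let $\cB$ be the symmetric tensor $\nabla_\mu k_\nu$ restricted to the $(m+p)$-dimensional surfaces of constant $t$ and $z$. The expansion is $\Theta=\tr\cB=k(\log J)$, and the Raychaudhuri equation reads
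\begin{equation}\label{ray}
k(\Theta)=-\tr\cB^2-R_{\mu\nu}k^\mu k^\nu\,.
\end{equation}
Let $P$ be the orthogonal projector onto the $m$ Killing vectors $\partial_a$. They commute with $k$, so $k(g_{ab})=2\cB_{ab}$ and
\begin{equation}\label{thetax}
\Theta_x\equiv\tr(P\cB)=m\,k(\log b)\,.
\end{equation}
The tensor $\widehat\cB\equiv\cB-\frac1m\Theta_xP$ then satisfies
\begin{equation}\label{Bhat}
\tr\widehat\cB=\Theta-\Theta_x\,,\qquad\tr\widehat\cB^2=\tr\cB^2-\frac{\Theta_x^2}m\,.
\end{equation}
Differentiating $\dot u=-b^2\Theta u/m$ and using \eqref{ray}--\eqref{Bhat}, we find
\begin{equation}
\ddot u=-\frac{b^4u}m\Big[k(\Theta)+\frac{2\Theta_x\Theta-\Theta^2}m\Big]
=\frac{b^4u}m\Big[R_{\mu\nu}k^\mu k^\nu+\tr\widehat\cB^2+\frac{(\Theta-\Theta_x)^2}m\Big]\,.
\end{equation}
With $\ell\equiv b^2k$ and $\kappa\equiv b^2\widehat\cB$, this is
\begin{equation}\label{convex}
\ddot u=\frac Qm\,u\,,\qquad Q\equiv R_{\mu\nu}\ell^\mu\ell^\nu+\tr\kappa^2+\frac{(\tr\kappa)^2}m\ \geq\ 0\,.
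\end{equation}
For a Poincar\'e-invariant flow these quantities reduce to
\begin{equation}\label{poincare}
\sigma=z\,,\qquad\ell=\partial_t+\partial_z\,,\qquad\kappa=\tfrac12\,h^{-1}\partial_zh\,.
\end{equation}
The last two terms of $Q$ thus measure the running of the whole internal metric, with no mode left out.

\paragraph{The UV limit and monotonicity.}
By \eqref{optical}, $\sigma^mJ\to\Delta^m\sqrt{h_0}$ as $z\to0$. Hence $u$ vanishes at $\sigma=0$, and $u/\sigma\to u_0\equiv(\Delta^m\sqrt{h_0})^{-1/m}>0$. Convexity implies that $\dot u$ and $u/\sigma$ are non-decreasing, that both tend to $u_0$ as $\sigma\to0$, and that
\begin{equation}\label{chain}
\dot u\ \geq\ u/\sigma\ \geq\ u_0\,.
\end{equation}
By \eqref{Ku}, $K>0$. The integrand of \eqref{Cu} is positive, non-increasing and bounded by $u_0^{-m}$, while its domain shrinks with $z$. So $\cC(z)$ is finite and non-increasing. For small $z$ the domain is all of $\cX$, and monotone convergence gives $\cC(z)\to\cC_\UV$. This proves (i).

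Integrating $\partial_\sigma\dot u^{-m}=-Qu\,\dot u^{-m-1}$ along each ray gives the exact sum rule
\begin{equation}\label{sumrule}
2^m\GN\,\big[\cC_\UV-\cC(z)\big]=\int_\cX d^p\omega\int_0^{\min(z,z_c)}\!dz'\,\frac{v^2\,Q\,u}{\dot u^{m+1}}
+\int_{\cX\setminus\cX_z}\!d^p\omega\ \lim_{z'\to z_c}\dot u^{-m}\,.
\end{equation}
The second term accounts for rays that have ended on the cut locus. Both terms are non-negative.

\paragraph{The IR limit.}
We do not know which rays reach the IR, and (D) gives no control over the extrinsic curvature of $\Sigma_z$. We therefore compare $\cC$ with a quantity that contains no derivatives,
\begin{equation}\label{W}
\cW(z)\equiv\frac1{2^m\GN}\int_{\cX_z}d^p\omega\,\Big(\frac\sigma u\Big)^m=\frac1{2^m\GN}\int_{\cX_z}d^p\omega\ \sigma^mJ\,.
\end{equation}
It is non-increasing, and $\cC\leq\cW\leq\cC_\UV$ by \eqref{chain}.

A ray with finite $z_c$ eventually drops out of both \eqref{Cu} and \eqref{W}. On a ray with $z_c=\infty$ we have $\sigma\to\infty$, since $v$ lies between two positive constants. Then $\dot u$ has a limit in $(0,\infty]$, and $u/\sigma$ has the same limit. Both integrands are bounded by $u_0^{-m}$, so dominated convergence gives
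\begin{equation}\label{samelimit}
\cC(\infty)=\cW(\infty)\,.
\end{equation}

In each throat, $z/\zeta\to1$ uniformly. To see this, fix $\eta>0$ and choose $\zeta_\eta$ beyond which lengths agree with those of the limiting cone up to factors $1\pm\eta$. Any path from the tip must cross $\zeta=\zeta_\eta$, and a radial path gives an upper bound on $z$. Thus
\begin{equation}
(1-\eta)(\zeta-\zeta_\eta)\leq z\leq(1+\eta)(\zeta-\zeta_\eta)+\max_{\zeta=\zeta_\eta}z\,.
\end{equation}
Moreover, $z$ is bounded outside the throats. Beyond a fixed depth every surviving ray therefore stays in a single throat, and $\sigma/z\to v_I^2$ uniformly.

Off the cut locus, which has zero volume, $J\,dz\,d^p\omega=b^m\cN^p\,d\mathrm{vol}_\gamma$. Hence
\begin{equation}\label{average}
\int_R^{2R}\frac{dz}z\,\cW(z)=\frac1{2^m\GN}\int_{R<z<2R}\frac{\sigma^m}z\,b^m\cN^p\,d\mathrm{vol}_\gamma\,.
\end{equation}
By \eqref{IRasym}, the measure on the right equals $v_I^m\Delta_I^m\sqrt{h_I}\,d^py\,d\zeta/\zeta$ in throat $I$, up to a factor that tends uniformly to one. As $R\to\infty$, the right side of \eqref{average} tends to $\cC_\IR\log2$ and the left side to $\cW(\infty)\log2$. Together with \eqref{samelimit}, this proves (ii).

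\paragraph{General cuts.}
Let $S$ be a cut with $K>0$. Launch rays orthogonally from $S$ into $Y_S$, and replace $z$ by the optical distance $s$ from $S$. Equations \eqref{udef}--\eqref{poincare} are unchanged. The initial data are now $u(0)>0$ and, by \eqref{Ku}, $\dot u(0)>0$. The integral \eqref{Cu} is therefore non-increasing in $s$, starts at $\cC[S]$, and obeys \eqref{sumrule} with $\cC_\UV$ replaced by $\cC[S]$.

Convexity gives $u\geq\sigma\,\dot u(0)$, so the integrands of \eqref{Cu} and \eqref{W} are both bounded by $\dot u(0)^{-m}$. The derivation of \eqref{samelimit} and the evaluation of \eqref{average} then go through as before. The limit as $s\to\infty$ is $\cC_\IR$, which proves (iii).

\paragraph{Rigidity.}
Suppose a Poincar\'e-invariant flow has $\cC_\UV=\cC_\IR$. Both terms in \eqref{sumrule} then vanish for all $z$. The first gives $Q=0$, so $\dot u=u_0$. The second then shows that the set $\{z_c<\infty\}$ has measure zero. Since this set is open, it is empty, and \eqref{optical} covers all of $Y$. From $\kappa=0$ we get $h=h_0$, and from $u=u_0z$ we get $\cN=\Delta/z$. This is the metric \eqref{fixed}. The converse is immediate.

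Now take a cut in the geometry \eqref{fixed} with $K>0$ and $\cC[S]=\cC_*$. The same argument, started from $S$, gives $Y_S=[0,\infty)\times S$. This region is connected because the cone has only one IR end. It also gives
\begin{equation}
ds_D^2=\cN^2(-dt^2+d\vec x^{\,2}+ds^2)+h(\omega)\,,\qquad\cN=\frac{\widetilde\Delta(\omega)}{s+s_0(\omega)}\,,\qquad R_{\mu\nu}\ell^\mu\ell^\nu=0\,.
\end{equation}
By (A), $\ell=\partial_t+\partial_s$ minimizes $R_{\mu\nu}k^\mu k^\nu$ on the null cone. Tilting it towards $\partial_i$ shows that $R_{si}=0$. For this metric,
\begin{equation}
R_{si}=-d\,\partial_i\partial_s\log\cN=-d\,\frac{\partial_is_0}{(s+s_0)^2}\,,
\end{equation}
so $s_0$ is constant and $\gamma$ is a cone metric with radius $s+s_0$.

The vector fields $z\partial_z$ and $(s+s_0)\partial_s$ both have covariant derivative equal to the identity in the metric $\gamma$, and both map $\cN$ to $-\cN$. Their difference $Z$ is therefore parallel and satisfies $Z(\cN)=0$. Along an integral curve of $\pm Z$, the second derivative of $z^2$ is $2|Z|^2$. Start at a point with $z>\max_Sz$, and choose the sign for which $z$ does not initially decrease. If $Z\neq0$, the curve stays in $Y_S$ and $z\to\infty$. Then $\cN=\Delta/z\to0$, contradicting $Z(\cN)=0$. Hence $Z=0$, and comparing norms gives $z=s+s_0$. So $S$ is a level set of $z$. Conversely, level sets give $\cC_*$ by (i) and (ii). This proves (iv).

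Statements (iii) and (iv) show that the foliation is forced at a fixed point: every other slice with $K>0$ gives a value strictly larger than the central charge.

\subsection{Relations to previous work}\label{sec:previous}

\paragraph{Bottom-up c-theorems.}
Without an internal space, \eqref{cdef} is the function of~\cite{Sahakian}, which contains those of~\cite{FGPW,CCLS} as special cases. The factor $v^m$ is the one by which~\cite{JKNPR} relate their function to Sahakian's. We place it inside the integral, since it can depend on the internal coordinates. The theorem proved in~\cite{Sahakian} concerns shear-free congruences and involves the power $D-2$ of the expansion. A top-down congruence has shear even in AdS$_{d+1}\times\cX$, and the correct power is $d-1$. In \eqref{convex}, part of the shear is used to change the power, and what remains is still a sum of squares. Other monotonicity results based on bulk causal structure can be found in~\cite{EF}.

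\paragraph{Comparison geometry.}
For Poincar\'e-invariant metrics, De Luca, De Ponti, Mondino and Tomasiello~\cite{DDMT} showed that ordinary matter makes the Bakry--\'Emery curvature of $(Y,\gamma,\cN^{D-2}d\mathrm{vol}_\gamma)$ non-negative, with effective dimension $2-d$. They used this to bound Kaluza--Klein masses. In that language, the inequality $\ddot u\geq0$ at $v=1$ is Milman's extension of the Heintze--Karcher theorem to negative dimension~\cite{Milman}, and $\cW$ is a Bishop--Gromov ratio.

The functional of~\cite{JKNPR} then turns out to be the Willmore energy in dimension $2-d$. Statement (iii) is the counterpart of the Willmore inequality of Agostiniani, Fogagnolo and Mazzieri~\cite{AFM}, and our argument for it follows the strategy of Wang~\cite{Wang}. Weighted versions with positive or infinite effective dimension were obtained in~\cite{WuWu,Rudnik}. Comparison theorems based on the optical metric of a static space appear in~\cite{BF}.

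\section{Tests and first consequences}\label{sec:tests}

\subsection{Conformal models, uplifts and black branes}

Suppose the metric contains a term $B\,dr^2$, has no cross terms with $dr$, and $B/\cN^2$ depends on $r$ alone. Then
\begin{equation}
z=\int_r^\infty dr'\,\frac{\sqrt B}{\cN}\,,
\end{equation}
and the optical foliation is the foliation by $r$. This covers warped AdS vacua and uplifts of lower-dimensional solutions, because the warp factor cancels in $B/\cN^2$. Our definition therefore reproduces the slices used in~\cite{JKNPR} for these backgrounds. As noted there, slices of constant redshift fail this test when the warp factor depends on the internal coordinates.

For the planar black brane of unit AdS radius with blackening factor $f$, we have $b=r$ and $v^2=f$. Thus $\sigma=1/r$ and $u\propto\sigma$, so $\cC=\cC_\UV$ up to the horizon, as in~\cite{Sahakian}. Without the factor $v^m$ the c-function diverges there~\cite{JKNPR}, so some modification is unavoidable when boosts are broken. A regular static horizon lies at infinite optical distance and is compatible with (C). Statement (i) therefore also covers black branes that are inhomogeneous on the internal space.

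\subsection{Gapped flows}

In the examples of~\cite{JKNPR}, the c-function vanishes in a gapped IR. We now explain this for any Poincar\'e-invariant flow obeying (A)--(C). The spin-two mass operator is the Laplacian of $\gamma$ weighted by $\cN^{D-2}$~\cite{BE}. The bottom of its normalizable spectrum is
\begin{equation}\label{rayleigh}
M_0^2=\inf_\psi\frac{\int dz\,d^p\omega\,J\,|d\psi|_\gamma^2}{\int dz\,d^p\omega\,J\,\psi^2}\,,
\end{equation}
where $\psi$ is Lipschitz with compact support in $Y$.

\paragraph{A gap forces the c-function to zero.}
Take $\psi=f(z/R)$ with a fixed profile $f$ supported in $[\frac12,1]$. Since $\int d^p\omega\,J\propto z^{-m}\cW(z)$ and $\cW$ is non-increasing, \eqref{rayleigh} gives
\begin{equation}
M_0^2R^2\,\cW(R)\leq c_m\,\cW(R/2)\,,
\end{equation}
with a constant $c_m$ independent of the background. If $M_0>0$, iterating this inequality shows that $\cW$, and hence $\cC$, decays faster than any power of $z$.

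\paragraph{Vanishing at finite depth implies a gap.}
If $\cC(z_*)=0$, the open set $\cX_{z_*}$ is empty, so every ray ends by depth $z_*$. Let $j$ be the first positive zero of the Bessel function $\mathrm J_{d/2-1}$. Set $M_*=j/z_*$ and $\psi_*=z^{d/2}\,\mathrm J_{d/2}(M_*z)$. On $(0,z_*)$ this function is positive and increasing, and it solves $\psi_*''-m\psi_*'/z=-M_*^2\psi_*$.

By \eqref{chain}, $\partial_z\log J\leq-m/z$, so $\partial_z(J\psi_*')\leq-M_*^2J\psi_*$. Completing a square, we obtain for any $\psi$
\begin{equation}
\partial_z\Big(J\,\frac{\psi_*'}{\psi_*}\,\psi^2\Big)\leq J\,\big[(\partial_z\psi)^2-M_*^2\psi^2\big]\,.
\end{equation}
The left side has a non-negative integral along each ray, because $\psi$ vanishes near $z=0$. Therefore $M_0\geq j/z_*$.

\section{Top-down flows without dimensional reduction}\label{sec:D3}

\subsection{The supergravity backgrounds}

Let $(M_6,g_6)$ be a complete Ricci-flat manifold that approaches the cone $dr^2+r^2ds^2_{\cX}$ at a power rate, together with derivatives. Place stacks of $N_I$ D3-branes at finitely many points, with $N=\sum_IN_I$. The metric is
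\begin{equation}\label{D3}
ds_{10}^2=H^{-1/2}(-dt^2+d\vec x^{\,2})+H^{1/2}g_6\,,
\end{equation}
where $H$ is a sum of Green's functions. At infinity $H=L^4r^{-4}(1+O(r^{-\alpha}))$, and at small distance $\hat r$ from a stack $H\sim L_I^4\hat r^{-4}$, with
\begin{equation}\label{radii}
L^4=4\pi g_s\alpha'^2N\,\frac{\pi^3}{\Vol\cX}\,,\qquad L_I^4=4\pi g_s\alpha'^2N_I\,.
\end{equation}
Flat space gives the Coulomb branch of $\mathcal N=4$ SYM theory~\cite{KLT}. One stack on the two-sphere at the bottom of the resolved conifold gives the Klebanov--Murugan flow~\cite{KM}, for which $\cX=T^{1,1}$ and $\Vol\cX=16\pi^3/27$.

Here $Y$ is $M_6$ with the stacks removed, $\cN=H^{-1/4}$ and $\gamma=Hg_6$. Assumption (B) holds with $\zeta=L^2/r$. Each stack is a throat with $\zeta=L_I^2/\hat r$ and $\cX_I=S^5$, so (C) and (D) hold as well.

The Ricci tensor is fixed by the five-form. With $A\equiv\log\cN$, its orthonormal-frame components are $-4|\nabla A|^2\eta_{\mu\nu}$ along the branes and $4|\nabla A|^2\delta_{MN}-8\nabla_MA\nabla_NA$ transverse to them. Hence
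\begin{equation}\label{RD3}
R_{\mu\nu}\ell^\mu\ell^\nu=8\,\gamma^{ij}\,\partial_iA\,\partial_jA\,,
\end{equation}
where the derivatives are taken along $\Sigma_z$.

\subsection{The covariant c-function}

\paragraph{Strict monotonicity.}
With $\GN=8\pi^6g_s^2\alpha'^4$, the theorem shows that $\cC(z)$ interpolates monotonically between
\begin{equation}
\cC_\UV=\frac{N^2}{4\pi}\,\frac{\pi^3}{\Vol\cX}\qquad\text{and}\qquad\cC_\IR=\sum_I\frac{N_I^2}{4\pi}\,.
\end{equation}
We now show that it is strictly decreasing, except for a single stack in flat space.

Suppose $\cC(z_1)=\cC(z_2)$ with $z_1<z_2$. By \eqref{sumrule}, $Q=0$ on $(z_1,z_2)\times\cX_{z_2}$. This open set is non-empty because $\cC(z_2)\geq\cC_\IR>0$. On a connected component, \eqref{RD3} shows that $\cN$ depends only on $z$, while $\kappa=0$ and $\ddot u=0$ show that $1/\cN$ is linear in $z$. Therefore $|d\cN|_{g_6}=|d(1/\cN)|_\gamma$ is constant there.

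Ricci-flat metrics are real analytic in harmonic coordinates~\cite{DK}, and so are their harmonic functions. Hence $|d\cN|^2_{g_6}$ is constant on all of $Y$. It tends to $L^{-2}$ at infinity and to $L_I^{-2}$ at each stack, so by \eqref{radii}
\begin{equation}
\frac N{N_I}\,\frac{\pi^3}{\Vol\cX}=1\,.
\end{equation}
By the Bishop--Gromov theorem, $\Vol\cX\leq\pi^3$, with equality only for $M_6=\mathbb R^6$. Thus $M_6$ is flat and $N_I=N$, as claimed.

In particular, the Klebanov--Murugan c-function decreases strictly, at every scale, from $27N^2/(64\pi)$ to $N^2/(4\pi)$.

\paragraph{UV expansion for the Klebanov--Murugan flow.}
Since $Q$ is quadratic in the deviation from AdS, the leading correction to $\cC$ requires the metric only to first order. Let $a$ be the resolution parameter and $\epsilon=a^2/r^2$. Up to $O(\epsilon^2)$, the solution is~\cite{KM,JKNPR}
\begin{align}
g_6&=(1-3\epsilon)\,dr^2+r^2\Big[\frac16\,d\Omega_1^2+\frac{1+6\epsilon}6\,d\Omega_2^2+\frac{1+3\epsilon}9\,e_\psi^2\Big]\,,\\
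H&=\frac{L^4}{r^4}\,\big[1+\epsilon\,(9\cos\theta_2-6)\big]\,,
\end{align}
where $d\Omega_i^2=d\theta_i^2+\sin^2\theta_i\,d\varphi_i^2$ and $e_\psi=d\psi+\cos\theta_1d\varphi_1+\cos\theta_2d\varphi_2$.

We have $\gamma_{\zeta\zeta}=1-9\epsilon(1-\cos\theta_2)$ and $\epsilon\propto\zeta^2$. Solving $|dz|_\gamma=1$, and then the ray equation $d\theta_2/dz=6\zeta^{-2}\partial_{\theta_2}z$, gives
\begin{equation}\label{KMrays}
z=\zeta\Big[1-\frac32\epsilon\,(1-c)\Big]\,,\qquad\theta_2=\vartheta-\frac92\epsilon\sin\vartheta\,,\qquad\frac1\cN=\frac zL\Big[1+\frac34\epsilon\,c\Big]\,.
\end{equation}
Here $\vartheta$ labels the ray and $c\equiv\cos\vartheta$. The other angles do not change at this order.

In the ray coordinates, and in the natural orthonormal frame of $T^{1,1}$ ordered as $(\theta_1,\varphi_1,\vartheta,\varphi_2,\psi)$, the internal metric is $h=L^2(1+\epsilon E)$. The non-zero entries of $E$ are
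\begin{equation}
E_{11}=E_{22}=-E_{33}=-E_{44}=\frac92c-3\,,\qquad E_{55}=\frac92c\,,\qquad E_{45}=E_{54}=\frac{3\sqrt6}2\sin\vartheta\,.
\end{equation}
As a check, the first-order term in $u=\cN^{-1}(\det h)^{-1/6}$ cancels, as \eqref{convex} requires. Using $\kappa=\epsilon E/z$, and $R_{\mu\nu}\ell^\mu\ell^\nu=27\epsilon^2\sin^2\vartheta/z^2$ from \eqref{RD3}, we find
\begin{equation}
Q=\frac{\epsilon^2}{z^2}\,\big[36+54\,(1-c)^2\big]\,.
\end{equation}
The bracket averages to $108$ over $T^{1,1}$. At this order \eqref{sumrule} reads $1-\cC/\cC_\UV=\int_0^z z'\langle Q\rangle\,dz'=27\epsilon^2$, so
\begin{equation}\label{KMresult}
\cC(z)=\frac{27N^2}{64\pi}\Big[1-27\,\frac{a^4z^4}{L^8}+O(z^6)\Big]\,.
\end{equation}

\subsection{Failure of the redshift foliation}

The slices used in~\cite{JKNPR} for the Klebanov--Murugan solution are the level sets of $\rho\equiv\cN=H^{-1/4}$. We denote the corresponding c-function by $\cC_{\rm red}(\rho)$.

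\paragraph{Comparison for the Klebanov--Murugan flow.}
Consider a slice $\log z=\text{const}+\phi$ in AdS$_5\times\cX$ of unit radius. Its area element is $\sqrt{1+|\nabla\phi|^2}$, and $K=3-\frac32|\nabla\phi|^2+\nabla^2\phi$ to second order. If $-\nabla^2\phi=\lambda\phi$, then \eqref{cdef} gives
\begin{equation}\label{shape}
\cC[S]/\cC_*=1+\tfrac23\,\lambda(\lambda+3)\,\langle\phi^2\rangle+\dots\,,
\end{equation}
which exceeds one, in agreement with (iii) and (iv).

By \eqref{KMrays}, the redshift slices have $\phi=-\frac34\epsilon c$ and $\lambda=12$, so \eqref{shape} contributes $+\frac{45}2\epsilon^2$. Terms that mix $\phi$ with the deformation of the background are $O(\epsilon^3)$. Indeed, the first variation of $\cC[S]$ about $\Sigma_z$ is proportional to
\begin{equation}
\int d^5\omega\,(u/\dot u)^4\,\big[JQ\,\delta z+\partial_i(J\gamma^{ij}\partial_j\delta z)\big]\,,
\end{equation}
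and $u/\dot u=z\,(1+O(\epsilon^2))$. Adding \eqref{KMresult}, we obtain
\begin{equation}
\frac{\cC_{\rm red}}{\cC_\UV}=1+\Big(\frac{45}2-27\Big)\epsilon^2+\dots=1-\frac{2}{3\pi g_sN}\,\frac{a^4}{\alpha'^2\rho^4}+\dots\,.
\end{equation}
This is exactly the coefficient found in~\cite{JKNPR} by a direct second-order calculation, and so it checks \eqref{convex} independently. It also shows that the shape of the redshift slices cancels five sixths of the decrease.

\paragraph{The Coulomb branch.}
For branes in flat space the shape contribution is the larger one. Put the origin at the center of mass and write
\begin{equation}\label{multipole}
H=\frac{L^4}{r^4}\Big[1+\Big(\frac Lr\Big)^nY_n+\dots\Big]\,,
\end{equation}
where $Y_n$ is the first non-zero spherical harmonic on $S^5$, of degree $n\geq2$. Such a harmonic exists whenever there are at least two stacks, since otherwise $H=L^4/r^4$ everywhere by analyticity. In Appendix~\ref{app:coulomb} we derive
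\begin{equation}\label{overshoot}
\frac{\cC_{\rm red}(\rho)}{\cC_\UV}=1+\frac{(n-1)(n^3+5n^2-24)}{24}\,\frac{\langle Y_n^2\rangle}{\rho^{2n}}+O(\rho^{-2n-1})\,.
\end{equation}
The coefficient is positive for all $n\geq2$. In every multi-center vacuum, $\cC_{\rm red}$ therefore rises above $\cC_\UV$ as the scale is lowered, although $\cC_\IR<\cC_\UV$. The optical c-function is strictly decreasing in the same backgrounds.

\section{Discussion}\label{sec:discussion}

We have shown that the covariant c-function of~\cite{JKNPR}, evaluated at fixed optical depth, obeys a c-theorem in the full higher-dimensional spacetime. The proof uses no truncation, supersymmetry or internal isometry. We close with its limitations and some extensions.

\paragraph{Scope.}
The theorem is classical and concerns smooth geometries. Equation \eqref{convex} is local and holds along a ray until it meets a singularity, but we have not treated singular brane sources in the global statements. Orientifold planes and quantum corrections can violate (A). We have also not decided whether $\cC_{\rm red}$ happens to be monotonic in the Klebanov--Murugan solution itself. Statement (iii) only bounds it below by $N^2/(4\pi)$ on smooth slices with $K>0$.

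\paragraph{Flows without a UV fixed point.}
Monotonicity starting from a cut requires only (A), completeness of $Y_S$, and $K>0$ on $S$. It therefore applies to smooth cascading geometries once such a cut is chosen. It also applies to flows across dimensions, if the compact field theory directions are counted as internal and $d$ is taken to be the IR dimension. Compactified domain walls were treated in this spirit in~\cite{GHLPU}.

\paragraph{Relation to entanglement.}
In a Poincar\'e-invariant flow, the causal wedge of a boundary ball of radius $R$ meets $t=0$ in the region $|\vec x|^2+z^2\leq R^2$. The area of its rim divided by $4\GN$ is the causal holographic information $\chi(R)$ of~\cite{HR}. For $d=3$ the area element is $2\pi R\,J\,dz\,d^p\omega$, so with a cutoff $z_0$
\begin{equation}
\chi(R)=2\pi R\int_{z_0}^R\frac{dz}{z^2}\,\cW(z)\,,\qquad R\chi'(R)-\chi(R)=2\pi\,\cW(R)\,.
\end{equation}
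The combination that defines the entropic $F$-function~\cite{CH,LM}, applied to $\chi$, is thus monotonic and bounds $2\pi\cC(R)$ from above. We do not have a corresponding statement for the Ryu--Takayanagi entropy, nor a field theory definition of $\cC(z)$ away from fixed points.

\appendix

\section{Optical coordinates near the boundary}\label{app:normal}

We derive \eqref{optical} from (B). Write a covector as $e^\tau(\pi_\tau d\tau+\pi_idy^i)$. For $|\pi|_{\gamma_0}\leq\frac12$ and sufficiently negative $\tau$, the condition that it has unit norm is solved by
\begin{equation}
\pi_\tau=F(\tau,y,\pi)=\sqrt{1-\gamma_0^{ij}\pi_i\pi_j}+O(e^{\alpha\tau})\,.
\end{equation}
The geodesic equations, parametrized by $\tau$, are $dy/d\tau=-F_\pi$ and $d\pi/d\tau=-\pi+F_y$. In a chart around $\omega\in\cX$ we solve them in the integral form
\begin{equation}\label{picard}
y(\tau)=\omega-\int_{-\infty}^\tau d\tau'\,F_\pi\,,\qquad\pi(\tau)=\int_{-\infty}^\tau d\tau'\,e^{\tau'-\tau}F_y\,,
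\end{equation}
using the norm $\sup_{\tau\leq\tau_1}e^{-\alpha\tau}\big(|y-\omega|+\Lambda|\pi|\big)$.

On a ball of radius $R$ in this norm, $F_{\pi\pi}=O(1)$, while $F_{\pi y}$ and $F_{yy}$ are $O(e^{\alpha\tau})$. The map \eqref{picard} therefore has Lipschitz constant at most $c_1/\Lambda+c_2(\Lambda,R)\,e^{\alpha\tau_1}$. Choose $\Lambda=4c_1$. Next choose $R$ to be at least twice the norm of the image of $(\omega,0)$, which is bounded as $\tau_1\to-\infty$. Finally choose $\tau_1$ so negative that the Lipschitz constant is at most $\frac12$. The map is then a contraction of the ball, uniformly in $\omega$.

Its fixed point depends smoothly on $\omega$, and by uniqueness the solutions agree on overlapping charts. The $\omega$-derivatives of $(y-\omega,\pi)$ solve the linearized equations with sources of order $e^{\alpha\tau}$, so they are also $O(e^{\alpha\tau})$. Hence $\omega\mapsto y(\tau,\omega)$ is $C^1$-close to the identity, and is a diffeomorphism of $\cX$ for sufficiently negative $\tau$. The geodesics thus foliate a neighborhood of the tip.

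Their arc length from the tip is $z=\zeta(1+O(\zeta^\alpha))$, with the same estimate for derivatives. In the coordinates $(z,\omega)$, the geodesic equation gives $\partial_z\gamma_{zi}=\frac12\partial_i\gamma_{zz}=0$. Since $|\partial_i|_\gamma=O(z)$, it follows that $\gamma_{zi}=0$ and
\begin{equation}
\gamma=dz^2+z^2\big(\gamma_0+O(z^\alpha)\big)\,.
\end{equation}
Every path from the tip to a point of this neighborhood has length at least $z$, so $z$ is the distance from the tip. Multiplying by $\cN^2$ gives \eqref{optical}.

\section{The redshift foliation on the Coulomb branch}\label{app:coulomb}

Set $L=1$ and $H=r^{-4}(1+\delta)$. The transverse metric and the logarithm of the redshift are
\begin{equation}
\tilde g\equiv H^{1/2}g_6=(1+\delta)^{1/2}\big[(d\log r)^2+ds_{S^5}^2\big]\,,\qquad A=\log\rho=\log r-\tfrac14\log(1+\delta)\,.
\end{equation}
Since $\sqrt{\tilde g}\,\tilde g^{MN}\partial_NA=-\frac14\sqrt{g_6}\,g_6^{MN}\partial_NH$, the function $A$ is harmonic for $\tilde g$.

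Let $e^w\equiv|dA|_{\tilde g}$. The flux measure $e^w\sqrt h\,d^5y$ is then preserved along the gradient lines of $A$, and its total mass is $\Vol S^5$. We use brackets for averages in this measure, and a prime for $d/dA$ along the gradient lines. At large $\rho$ the brackets reduce to the round average on $S^5$. Since $\sqrt h\propto e^{-w}$ along each line, $K=e^w\,(\log e^{3A}\sqrt h)'=e^w(3-w')$. Therefore
\begin{equation}\label{Cw}
\frac{\cC_{\rm red}}{\cC_\UV}=\Big\langle e^{-4w}\Big(1-\frac{w'}3\Big)^{-3}\Big\rangle
=1-4\langle w\rangle+\langle w\rangle'+\Big\langle8w^2-4ww'+\frac23w'^2\Big\rangle+\dots\,.
\end{equation}
All quantities are analytic in $1/\rho$ at large $\rho$, so their expansions can be differentiated term by term.

Write $\delta_0\equiv\rho^{-n}Y_n$ and $q\equiv\rho^{-2n}\langle Y_n^2\rangle$. At leading order,
\begin{equation}
w=\frac{n-1}4\,\delta_0\,,\qquad w'=-n\,w\,.
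\end{equation}
We also need $\langle w\rangle$ to order $q$. It follows from the fact that $\langle e^{-w}\rangle$ is the area of the slice divided by $\Vol S^5$. This is the round average of $(1+\delta)^{5/4}\sqrt{1+|\nabla\log r|^2}$ over the slice. On the slice,
\begin{equation}
\log r=A+\frac{\delta_0}4+\dots\,,\qquad\delta=\delta|_{r=\rho}-\frac n4\,\delta_0^2+\dots\,.
\end{equation}
The round average of $\delta|_{r=\rho}$ vanishes exactly, because it is a sum of non-constant harmonics. Using $-\nabla^2Y_n=n(n+4)Y_n$, we obtain
\begin{equation}
\langle e^{-w}\rangle=1+\Big[-\frac{5n}{16}+\frac5{32}+\frac{n(n+4)}{32}\Big]q=1+\frac{(n-1)(n-5)}{32}\,q\,,
\end{equation}
up to $O(\rho^{-2n-1})$. Comparing with $1-\langle w\rangle+\frac12\langle w^2\rangle$ gives $\langle w\rangle=\frac{n-1}8\,q$, and hence $\langle w\rangle'=-2n\langle w\rangle$. Substituting into \eqref{Cw},
\begin{equation}
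\frac{\cC_{\rm red}}{\cC_\UV}=1+\Big[-\frac{(n-1)(n+2)}4+\frac{(n-1)^2(n^2+6n+12)}{24}\Big]q+O(\rho^{-2n-1})\,,
\end{equation}
which is \eqref{overshoot}.

\end{document}
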